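\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\textsc{Long Path}}
\newcommand{\LC}{\textsc{Long Cycle}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\solve}{\textsf{Solve}}
\newcommand{\ma}{\textsf{Mark}}
\newcommand{\yes}{\textsf{Yes}}
\newcommand{\no}{\textsf{No}}

\title{Long Path and Cycle on Geometric Intersection Graphs\\
in Every Dimension and Without a Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $d\ge2$, we solve \LP\ and \LC\ on intersection graphs of
similarly sized fat objects in $\R^d$ in deterministic time
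$2^{\OO(k^{1-1/d})}(n+m)$. The algorithm is given only the graph. Fomin et
al.~[SoCG 2020] obtained this bound for unit disks in the plane when the disks
are part of the input. Without a representation, the best bound was the
randomized $2^{\OO(k^{1-1/d}\log^2k)}n^{\OO(1)}$ of Marin, Raymond and
Watrigant [2025], for \LP\ only. They asked whether the logarithms and the
randomness can be removed, and left \LC\ open. We settle these questions. In
place of grid minors and coordinates, we use separators that are rounded from
a semidefinite program and that the unknown solution crosses rarely. We also
show that the objects must have similar sizes: CNF satisfiability reduces,
with linear blow-up, to Hamiltonicity of disk graphs with arbitrary radii.
\end{abstract}

\section{Introduction}\label{sec:intro}

The intersection graph of a family of objects in $\R^d$ has a vertex for each
object and an edge for each pair of objects that meet. The objects are
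\emph{similarly sized and fat} if, for a constant $\beta$, each of them
contains a ball of radius $1$ and lies in a ball of radius $\beta$. Unit disk
graphs are the basic example, and unit ball graphs are their counterpart in
higher dimensions. An algorithm for such a class is called \emph{robust} if it
needs only the graph and not the objects. The distinction matters, because
even recognizing unit disk graphs is $\exists\R$-hard~\cite{KM}.

In \LP\ (resp.~\LC), the input is a graph $G$ with $n$ vertices and $m$ edges
and an integer $k$, and the question is whether $G$ has a path (resp.~cycle)
on at least $k$ vertices. Fomin, Lokshtanov, Panolan, Saurabh and
Zehavi~\cite{FLPSZ20} solved both problems on unit disk graphs in time
$2^{\OO(\sqrt k)}(n+m)$, given the disks. We extend their theorem to all fat
shapes and all dimensions, and we remove the need for a representation.

\begin{theorem}\label{thm:main}
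Fix $d\ge2$ and $\beta\ge1$. On intersection graphs of similarly sized fat
objects in $\R^d$, \LP\ and \LC\ can be solved by a deterministic robust
algorithm in time $2^{\OO(k^{1-1/d})}(n+m)$.
\end{theorem}

The closest earlier result is due to Marin, Raymond and Watrigant~\cite{MRW}.
They gave a randomized robust algorithm for \LP\ on these graphs with running
time $2^{\OO(k^{1-1/d}\log^2k)}n^{\OO(1)}$. They asked whether the factor
$\log^2k$ can be removed and the algorithm made deterministic, and they noted
that their method does not directly handle \LC. Theorem~\ref{thm:main}
resolves all three points. For $k=n$ it matches their $2^{\OO(n^{1-1/d})}$
bound for Hamiltonicity.

It is natural to ask whether the assumption on the sizes can be dropped as
well, at least for disks in the plane. Our second theorem says that it cannot.
The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{StH}
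states that for no $\varepsilon>0$ can the satisfiability of CNF formulas of
length $L$ be decided in deterministic time $\OO(2^{L^{1-\varepsilon}})$.

\begin{theorem}\label{thm:hard}
Given a CNF formula with $s$ literal occurrences, one can construct in
polynomial time $\OO(s)$ disks with rational centres and radii whose
intersection graph has a Hamiltonian path (resp.~cycle) if and only if the
formula is satisfiable. Hence, unless SH fails, for no $\varepsilon>0$ can
\LP\ or \LC\ be solved on disk graphs in deterministic time
$2^{\OO(k^{1-\varepsilon})}n^{\OO(1)}$, even if the disks are given.
\end{theorem}

The optimality of Theorem~\ref{thm:main} needs a comment. Its running time
matches the lower bound that de Berg et al.~\cite{BBKMZ} derived from the
Exponential Time Hypothesis (ETH). However, two recent manuscripts report that
ETH is false~\cite{Cla,Ope}. Their algorithms do not contradict SH, and under
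SH the exponent $1-1/d$ cannot be lowered, already on induced subgraphs of the
$d$-dimensional grid (see~\cite{BBKMZ,MIT}). We do not obtain the running time
$2^{o(k^{1-1/d})}n^{\OO(1)}$, and we do not know whether it is possible, even
for $d=2$ and $k=n$. None of our proofs uses~\cite{Cla,Ope}.

The algorithm has two stages. The first reduces the input in linear time to a
vertex-weighted graph with a bounded number of vertices per unit of volume. It
combines the marking and weighting idea of~\cite{FLPSZ20} with the highly
connected parts of~\cite{MRW}. At this point the algorithm of~\cite{FLPSZ20}
finds either small treewidth or a large grid minor. That argument is
two-dimensional: for $d\ge3$, a graph of treewidth $k^{1-1/d}$ may have only
about $k$ vertices, which is too few for a grid minor of comparable side.

The second stage is the main new part. The unknown coordinates certify that a
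certain semidefinite program is feasible. Rounding \emph{any} solution of this
program gives a short list of balanced cuts of an $N$-vertex subgraph. Each
cut has $\OO(N^{1-1/d})$ edges, and one of them is crossed only
$\OO(kN^{-1/d})$ times by the solution. We guess the crossing edges and
recurse. For $N=\lambda k$, the guess takes $\OO(k^{1-1/d}\lambda^{1-1/d})$
bits when $\lambda\le1$, and $\OO(k^{1-1/d}\lambda^{-1/d}\log(e\lambda))$ bits
when $\lambda>1$. Both bounds decay geometrically as $\lambda$ moves away from
$1$, so no logarithmic factor is lost along the recursion.

\subsection{Related Works on Long Path and Long Cycle}

On general graphs, Monien~\cite{Mon} gave the first parameterized algorithm
for \LP, and color coding~\cite{AYZ} brought the running time to
$2^{\OO(k)}n^{\OO(1)}$. Building on~\cite{Ope}, Ajaykrishnan, Lokshtanov,
Saurabh and Xue~\cite{ELSX} recently obtained the randomized bound
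$2^{\OO(k\log\log k/\log^{1/4}k)}n^{\OO(1)}$ for both problems. By
Theorem~\ref{thm:hard}, restricting the input to disk graphs does not save a
power of $k$ in this exponent unless SH fails.

On unit disk graphs, the bound of~\cite{FLPSZ20} was preceded by
$2^{\OO(\sqrt k\log k)}n^{\OO(1)}$~\cite{FLPSZ19}. Kisfaludi-Bak and van der
Zanden~\cite{KZ} solved Hamiltonicity in time $2^{\OO(\sqrt n)}$ for disks
whose radii have bounded ratio. Marx and Pilipczuk~\cite{MP} treated graphs of
polynomial growth by low-treewidth pattern covering, and this is the technique
refined in~\cite{MRW}. Large separators that a solution meets rarely also
appear in pattern-sparse tree decompositions of minor-free graphs~\cite{MPP}.
Trading the number of crossings against the number of candidate crossings
across scales is an idea used for Euclidean TSP by de Berg et al.~\cite{BBKK}.
There the coordinates are available.

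\section{Preliminaries}\label{sec:prelims}

Graphs are simple unless they are called multigraphs. For $A\subseteq V(G)$,
we write $\delta(A)$ for the set of edges with exactly one end in $A$. Balls
and disks are closed. We assume $k\ge3$, as the other cases are trivial. A
\emph{solution} is a path (resp.~cycle) on at least $k$ vertices. When
vertices have weights, the weight of a path or cycle is the total weight of
its vertices. Hidden constants depend only on $d$ and $\beta$.

\paragraph{Geometric graphs.}
Let $G$ be an input graph, and put $\sigma=2\beta$. Map each object to the
centre of its inner ball and scale by $1/2$. This gives a map
$p:V(G)\to\R^d$ such that, for distinct $u$ and $v$,
\begin{equation}\label{eq:geo}
\|p(u)-p(v)\|\le1\ \Longrightarrow\ uv\in E(G)\ \Longrightarrow\
\|p(u)-p(v)\|\le\sigma .
\end{equation}
We use nothing else about the objects, and $p$ appears only in the analysis.

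\begin{definition}[{\bf Thin Graph}]
A graph $H$ is \emph{$\rho$-thin} if there is a map $V(H)\to\R^d$ under which
adjacent vertices are at distance at most $1$ and every ball of radius $1$
receives at most $\rho$ vertices.
\end{definition}

Subgraphs of a $\rho$-thin graph are $\rho$-thin, and its degrees are less
than $\rho$. A ball of radius $r\ge1$ receives at most $c_0r^d$ vertices,
where $c_0$ depends only on $d$ and $\rho$.

\paragraph{Representative sets and limited independence.}
Two perfect matchings on a nonempty set $X$ \emph{fit} if their union, as a
multigraph on $X$, is connected. The first proposition below is the rank-based
reduction of Bodlaender et al., specialized from partitions to matchings.

\begin{proposition}[\cite{BCKN}]\label{prop:rank}
Let $\mathcal A$ be a list of perfect matchings on a nonempty set $X$, each
with an integer weight. In time $|\mathcal A|^{\OO(1)}2^{\OO(|X|)}$ one can
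compute a sublist $\mathcal A'$ of size at most $2^{|X|-1}$ with the following
property. If $\mu\in\mathcal A$ fits a perfect matching $\nu$ on $X$, then
some member of $\mathcal A'$ of at least the same weight fits $\nu$.
\end{proposition}

\begin{proposition}[\cite{ABI}]\label{prop:four}
In time $N^{\OO(1)}$ one can compute a list $\Omega$ of vectors in
$\{-1,1\}^N$ such that the coordinates of a uniformly random member of
$\Omega$ are uniform and $4$-wise independent.
\end{proposition}

\paragraph{Long cycles.}
The next lemma lets us look only for cycles on $\OO(k)$ vertices. It is a weak
form of a theorem of Gabow and Nie~\cite{GN}, and we include a short proof.

\begin{lemma}\label{lem:GN}
Suppose that all fundamental cycles of some depth-first search forest of $H$
have fewer than $k$ vertices. If $H$ has a cycle on at least $k$ vertices,
then it has one on at least $k$ and at most $4k$ vertices.
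\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $C$ be a shortest cycle on at least
$k$ vertices, and suppose that $|C|>4k$. Distances between vertices of $C$ are
the same in $C$ and in $H$. Otherwise, some path with ends on $C$ and interior
outside $C$ is shorter than both arcs between its ends. With the longer arc,
it forms a cycle whose length lies strictly between $|C|/2$ and $|C|$,
contrary to the choice of $C$.

Give each vertex of the search tree the bag consisting of itself and its
ancestors at tree distance at most $k-2$. By the assumption, these bags form a
tree decomposition of $H$. As in every tree decomposition, there is a bag $B$
such that no component of $H-B$ contains more than $|C|/2$ vertices of $C$.
Any two vertices of $B\cap V(C)$ are at distance at most $k-2$ in $H$, and
hence in $C$. So they all lie on an arc with fewer than $2k$ vertices. The
remaining arc avoids $B$ and has more than $|C|/2$ vertices, a contradiction.
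\end{proof}

\section{Marking Scheme}\label{sec:marking}

This section reduces the input graph $G$ to a weighted thin graph, in linear
time and without access to $p$. We first partition $G$ into parts that behave
like cliques, and then keep a constant number of vertices from each part.

Let $\kappa$ be such that a ball of radius $\sigma$ can be covered by $\kappa$
sets of diameter at most $1$. Let $\Delta_0$ bound the number of points at
pairwise distance more than $1$ in a ball of radius $3\sigma$. Put
\[
\Delta=2\kappa\Delta_0,\qquad \ell=\Delta+1,\qquad g=2\kappa\ell .
\]
The \emph{quotient} of a partition of $V(G)$ is the graph on its parts in
which two parts are adjacent if $G$ has an edge between them. The following
construction is that of Marin et al.~\cite{MRW}, which refines the greedy
partition of~\cite{BBKMZ}. We add a linear-time implementation.

\begin{lemma}\label{lem:partition}
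In time $\OO(n+m)$ one can compute a partition of $V(G)$ whose quotient is
$\Delta$-thin and in which every part induces either a clique or a
$g$-connected graph with independence number at most $\kappa$.
\end{lemma}

\begin{proof}
Compute a maximal independent set $I$, and assign every other vertex to one of
its neighbours in $I$. The \emph{cell} $V_z$ consists of $z\in I$ and the
vertices assigned to it. By~\eqref{eq:geo}, each cell is a union of $\kappa$
cliques. Hence $|V_z|^2=\OO(|V_z|+|E(G[V_z])|)$, and we may spend time
$\OO(|V_z|^2)$ on the cell $V_z$.

Start with the single \emph{piece} $V_z$ and with $S=\emptyset$. As long as
some piece $X$ has a subset $S'$ with $|S'|<g$ such that $G[X]-S'$ is
disconnected, add $S'$ to $S$ and replace $X$ by the components of $G[X]-S'$.
The pieces are nonempty and pairwise nonadjacent, so there are never more than
$\kappa$ of them. Thus there are fewer than $\kappa$ steps, and
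$|S|<\kappa g$. Each final piece is a clique or is $g$-connected. Partition
$S$ into at most $\kappa$ cliques by exhaustive search. The pieces and these
cliques are the at most $2\kappa$ parts of the cell.

To find $S'$, compute disjoint sets $I_1,\dots,I_g$, where $I_j$ is a maximal
independent set of $G[X]-(I_1\cup\dots\cup I_{j-1})$. Their union $W$ has at
most $\kappa g$ vertices. If $|S'|<g$, then some $I_j$ avoids $S'$, and every
vertex of $X\setminus W$ has a neighbour in this $I_j$. So every component of
$G[X]-S'$ meets $W$. It therefore suffices to test, for each nonadjacent pair
in $W$, whether fewer than $g$ vertices separate it. This takes a constant
number of flow augmentations, each in time $\OO(|X|^2)$.

Finally, map each part of $V_z$ to $p(z)/(3\sigma)$. If $V_z$ and $V_{z'}$ are
adjacent, then $\|p(z)-p(z')\|\le3\sigma$. The points of $p(I)$ are at
pairwise distance more than $1$, so a ball of radius $1$ receives the parts of
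at most $\Delta_0$ cells. Hence the quotient is $\Delta$-thin.
\end{proof}

The highly connected parts can imitate cliques. The next lemma is a special
case of a result of Fomin, Golovach, Sagunov and Simonov~\cite{FGSS}, up to
the constants. Our proof is the argument of Chv\'atal and Erd\H{o}s~\cite{CE}.

\begin{lemma}\label{lem:linked}
Let $J$ be a $g$-connected graph with independence number at most $\kappa$.
Consider at most $\ell$ disjoint paths in the complete graph on $V(J)$, at
least one of which has an edge. Then $J$ contains disjoint paths with the same
respective ends that together cover $V(J)$.
\end{lemma}

\begin{proof}
Connect the pairs of ends one after another. Each time, use a shortest path
that avoids the earlier paths and the other ends. Such a path is induced, so
it has at most $2\kappa$ vertices. Thus fewer than $2\kappa\ell=g$ vertices
must be avoided at any time, and all the paths exist.

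Now take disjoint paths with the required ends that cover as many vertices as
possible. Suppose that some vertex is uncovered, and let $R$ be a component of
the graph induced by the uncovered vertices. No two consecutive vertices of a
path are both in the neighbourhood $N(R)$, since the path could then be
lengthened through $R$. Some path has an edge, so some covered vertex is not
in $N(R)$. Hence $N(R)$ is a separator and $|N(R)|\ge g$.

Some path therefore contains at least $\kappa+1$ vertices of $N(R)$. Orient
it. At least $\kappa$ of these vertices have a successor, and no such
successor is in $N(R)$. Suppose that two of the successors, $x^+$ and $y^+$,
are adjacent, with $x$ before $y$. Follow the path to $x$, go through $R$ to
$y$, go backwards to $x^+$, and continue from $y^+$. This lengthens the path,
which is impossible. So the successors and one vertex of $R$ form an
independent set of size at least $\kappa+1$, a contradiction.
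\end{proof}

Fix the partition of Lemma~\ref{lem:partition}, and let $G^+$ be obtained from
$G$ by turning every part into a clique. An edge between different parts is a
\emph{cross edge}. A path or cycle is \emph{tame} if it has at most two edges
between any two distinct parts. The exchange that produces tame solutions goes
back to Ito and Kadoshita~\cite{IK}.

\begin{lemma}\label{lem:closure}
If $G^+$ has a solution, then $G^+$ has a tame solution and $G$ has a
solution.
\end{lemma}

\begin{proof}
Let $P$ be a solution in $G^+$ with the fewest cross edges, and orient it.
Suppose that two edges $uv$ and $u'v'$, in this order, both lead from a part
$Q$ to a different part $Q'$. Replace them by $uu'$ and $vv'$, and reverse the
segment from $v$ to $u'$. The result has fewer cross edges, which is
impossible. So $P$ is tame.

We now repair the parts $Q$ that are not cliques of $G$, one at a time and
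without changing any cross edge. If $P$ is a cycle inside $Q$, apply
Lemma~\ref{lem:linked} to a single edge of $G[Q]$. With this edge, the
resulting path forms a Hamiltonian cycle of $G[Q]$. Otherwise, $P$ has at most
$2\Delta$ cross edges at $Q$, so it meets $Q$ in at most $\Delta+1=\ell$
maximal subpaths. If none of them has an edge, there is nothing to repair. If
one does, replace them by the paths of Lemma~\ref{lem:linked}. No step
decreases the number of vertices, and the final solution lies in $G$.
\end{proof}

\paragraph{Marking Scheme.}
For each pair of adjacent parts $Q,Q'$, call $\ma(\emptyset)$, where $\ma(Z)$
is the following branching procedure in the style of Monien~\cite{Mon}. If
every edge between $Q$ and $Q'$ has an end in $Z$, stop. Otherwise, mark one
such edge $xy$ with no end in $Z$, and if $|Z|<4\Delta$, call
$\ma(Z\cup\{x\})$ and $\ma(Z\cup\{y\})$. A vertex is \emph{marked} if it is an
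end of a marked edge.

At most $2^{4\Delta+1}$ edges are marked for each pair, and the total time is
$\OO(n+m)$. The marked edges have the following property.
\begin{itemize}
\item[$(\ast)$] If $|Z^\star|\le4\Delta$ and some edge between $Q$ and $Q'$
avoids $Z^\star$, then some marked edge between $Q$ and $Q'$ avoids $Z^\star$.
\end{itemize}
Indeed, consider a call $\ma(Z)$ with $Z\subseteq Z^\star$ and $|Z|$ maximum.
It marks an edge. If this edge met $Z^\star$, then one of the two recursive
calls would contradict the choice of $Z$.

As in~\cite{FLPSZ20}, we merge the unmarked vertices of each part into one
weighted vertex. Let $H$ be the following graph. It contains the marked
vertices, each of weight $1$. For each part $Q$ with an unmarked vertex, it
also contains a vertex $c_Q$, which we regard as belonging to $Q$ and whose
weight is the number of unmarked vertices of $Q$. Its edges are the marked
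edges and all pairs of vertices in the same part. The graph $H$ has $\OO(1)$
vertices in each part and the quotient is $\Delta$-thin. So $H$ is $\rho$-thin
for a constant $\rho$, which we fix from now on.

\begin{lemma}\label{lem:reduce}
If some part has at least $k$ vertices, then $G$ has a solution. Otherwise,
$G$ has a solution if and only if $H$ has a path (resp.~cycle) of weight at
least $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, we may replace $G$ by $G^+$, and then the first
statement is clear. Assume that all parts have fewer than $k$ vertices. Given
a path (resp.~cycle) of weight at least $k$ in $H$, replace each $c_Q$ on it
by all the unmarked vertices of $Q$. This gives a solution in $G^+$.

Conversely, let $P$ be a tame solution in $G^+$ with the fewest unmarked cross
edges. It has a cross edge, because the parts are small. Call the ends of its
cross edges \emph{portals}. Any other vertex of $P$ can be \emph{bypassed}: we
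delete it and, if it had two neighbours on $P$, we join them. This is possible
because these neighbours lie in the same part. It does not change the cross
edges, and a cycle remains a cycle because it has at least three portals.

Suppose that $P$ has an unmarked cross edge $uv$, with $u\in Q$ and $v\in Q'$.
Let $Z^\star$ be the set of portals in $(Q\cup Q')\setminus\{u,v\}$. Since $P$
is tame, $|Z^\star|\le4\Delta$. By $(\ast)$, some marked edge $xy$ with
$x\in Q$ and $y\in Q'$ avoids $Z^\star$. Bypass $x$ if it lies on $P$ and
differs from $u$, and bypass $y$ if it lies on $P$ and differs from $v$. Then
replace the edge $uv$ by the path $u,x,y,v$, omitting repeated vertices. The
result is a tame solution with fewer unmarked cross edges, a contradiction.

So all portals are marked. In each part $Q$ where $P$ has unmarked vertices,
bypass all of them but one, and rename that one $c_Q$. We obtain a path
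(resp.~cycle) in $H$ of weight at least $|V(P)|\ge k$.
\end{proof}

\section{Separation Scheme}\label{sec:separation}

With coordinates, one would cut a thin graph by one of many parallel
hyperplanes, most of which cross any fixed set of edges rarely. This section
achieves the same effect, up to constant factors, from the graph alone. The
rounding is a variant of the hyperplane rounding of Goemans and
Williamson~\cite{GW}, derandomized by the fourth moment method~\cite{Ber}.

\begin{lemma}\label{lem:cuts}
There are constants $\gamma,c_1>0$ such that, given a $\rho$-thin graph $J$ on
$N\ge2$ vertices, one can compute in time $N^{\OO(1)}$ a family
$\mathcal S(J)$ of subsets of $V(J)$ with the following properties.
\begin{enumerate}
\item Every $A\in\mathcal S(J)$ satisfies $\gamma N\le|A|\le(1-\gamma)N$ and
$|\delta(A)|\le c_1N^{1-1/d}$.
\item For every $R\subseteq E(J)$, some $A\in\mathcal S(J)$ satisfies
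$|\delta(A)\cap R|\le c_1|R|N^{-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the largest integer with $c_0(dr)^d\le N/2$. If $r=0$, then $N$ is
bounded by a constant, and a single set $A$ of size one will do when $\gamma$
is small enough and $c_1$ is large enough. So assume $r\ge1$. Then
$r=\Theta(N^{1/d})$.

\smallskip\noindent\textbf{Step I: a slowly varying function exists.}
Let $p$ be a map witnessing that $J$ is thin, and let $j=\lceil N/(4d)\rceil$.
Let $a_i$ and $b_i$ be the $j$-th smallest and the $j$-th largest of the $N$
values of the coordinate $p_i$. The box $\prod_i[a_i,b_i]$ misses at most
$2d(j-1)<N/2$ vertices. By the choice of $r$, it is not contained in a ball of
radius $dr$. Hence $b_i-a_i\ge r$ for some $i$. Let $f(v)$ be the point of
$[0,1]$ closest to $(p_i(v)-a_i)/(b_i-a_i)$. Then $|f(u)-f(v)|\le1/r$ for
every edge $uv$, and $f$ takes each of the values $0$ and $1$ at least $j$
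times. Writing $\operatorname{avg}$ for the average over all $N^2$ ordered
pairs $(u,v)$, we get $\operatorname{avg}\,(f(u)-f(v))^2\ge1/(8d^2)$.

\smallskip\noindent\textbf{Step II: computing a vector substitute.}
For a symmetric matrix $\Phi$ indexed by $V(J)$, put
$\Phi(u,v)=\Phi_{uu}+\Phi_{vv}-2\Phi_{uv}$. Consider the convex set of
positive semidefinite matrices $\Phi$ with
\[
\Phi_{vv}\le2\ \ (v\in V(J)),\qquad
\Phi(u,v)\le\frac2{r^2}\ \ (uv\in E(J)),\qquad
\operatorname{avg}\Phi(u,v)\ge\frac1{12d^2}.
\]
All entries of these matrices lie in $[-2,2]$. By Step I, the set contains a
ball of radius $N^{-\OO(1)}$ around $ff^{\mathsf T}+\mathrm{Id}/(4r^2)$. So
the ellipsoid method~\cite{GLS} finds a rational member $\Phi$ in polynomial
time. Factor it over the rationals as $\Phi=LDL^{\mathsf T}$ with $D$ diagonal
and nonnegative. Choose a rational diagonal matrix $D'$ with
$\frac34D\le(D')^2\le D$, and let $x_v$ be the row of $LD'$ indexed by $v$.
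Then
\begin{equation}\label{eq:vectors}
\|x_v\|\le2,\qquad \|x_u-x_v\|\le\frac2r\ \ (uv\in E(J)),\qquad
\operatorname{avg}\|x_u-x_v\|^2\ge\frac1{16d^2}.
\end{equation}

\smallskip\noindent\textbf{Step III: rounding.}
Take $\Omega$ from Proposition~\ref{prop:four}. Let $\mathcal S(J)$ consist of
all sets
\[
A=\{v:\langle\omega,x_v\rangle\le\theta\},\qquad \omega\in\Omega,\ \theta\in\R,
\]
that satisfy Property 1. Each $\omega$ gives at most $N+1$ different sets, so
the family can be computed in polynomial time.

To prove Property 2, let $M=512d^2$. Choose $\omega\in\Omega$ and
$\theta\in[-M,M]$ independently and uniformly, and put
$h(v)=\langle\omega,x_v\rangle$. For every vector $y$, $4$-wise independence
gives $\E\langle\omega,y\rangle^2=\|y\|^2$ and
$\E\langle\omega,y\rangle^4\le3\|y\|^4$. By H\"older's inequality,
\begin{equation}\label{eq:moment}
\|y\|/2\le\E|\langle\omega,y\rangle|\le\|y\| .
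\end{equation}
An edge $uv$ is thus in $\delta(A)$ with probability at most
$\E|h(u)-h(v)|/(2M)\le1/(Mr)$.

Next we show that $A$ is balanced with constant probability. The interval
between $h(u)$ and $h(v)$ meets $[-M,M]$ in a set of length at least
\[
|h(u)-h(v)|-(|h(u)|-M)^+-(|h(v)|-M)^+ .
\]
Since $(|z|-M)^+\le z^2/(4M)$ for all real $z$, each subtracted term has
expectation at most $1/M$. Since $\|x_u-x_v\|\le4$, the
bounds~\eqref{eq:vectors} and~\eqref{eq:moment} give
\[
\operatorname{avg}\E|h(u)-h(v)|\ge\tfrac18\operatorname{avg}\|x_u-x_v\|^2
\ge\frac1{128d^2}=\frac4M .
\]
So $A$ separates a random ordered pair with probability at least
$(4/M-2/M)/(2M)=1/M^2$. In other words, $\xi=2|A|(N-|A|)/N^2$ has expectation
at least $1/M^2$. Take $\gamma\le1/(4M^2)$. We always have $\xi\le1/2$, and
$\xi\le1/(2M^2)$ unless $\gamma N\le|A|\le(1-\gamma)N$. Hence these two
inequalities on $|A|$ hold with probability at least $1/M^2$.

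By Markov's inequality, each of the events
\[
|\delta(A)\cap R|>3M|R|/r\qquad\text{and}\qquad|\delta(A)|>3M|E(J)|/r
\]
has probability at most $1/(3M^2)$. So some balanced $A$ avoids both events.
As $|E(J)|\le\rho N$ and $r=\Theta(N^{1/d})$, this $A$ has both properties
when $c_1$ is large enough.
\end{proof}

\section{The Algorithm}\label{sec:alg}

The algorithm repeatedly searches for a heavy path between two given vertices
$s\ne t$ of a small subgraph $J$ of $H$. We describe this search first. Put
$K=4k$. Attach to $s$ and $t$ two extra edges $e_s$ and $e_t$, whose other
ends lie outside $J$.

\begin{definition}[{\bf Partial Solution}]
Let $U\subseteq V(J)$, and let $X$ be a set of edges, possibly including $e_s$
and $e_t$, that have exactly one end in $U$. A \emph{partial solution} for
$(U,X)$ is an acyclic set $F\subseteq E(J[U])$ such that every vertex of $U$
is incident with zero or two edges of $F\cup X$. Its \emph{weight} is the
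total weight of the vertices of $U$ that are incident with two such edges.
\end{definition}

A partial solution $F$ consists of disjoint paths in $U$, possibly single
vertices, each of which joins two edges of $X$. It thus defines a perfect
matching $\mu(F)$ on the set $X$. If $X=\emptyset$, the only partial solution
is $F=\emptyset$. The partial solutions for $(V(J),\{e_s,e_t\})$ are exactly
the edge sets of the $s$--$t$ paths of $J$.

The procedure $\solve(U,X)$ returns a family of partial solutions for $(U,X)$.
\begin{enumerate}
\item[(a)] If $X=\emptyset$, return $\{\emptyset\}$. Otherwise, if $|U|=1$,
return $\{\emptyset\}$ when $|X|=2$, and the empty family when $|X|\ne2$.
\item[(b)] In the remaining case, let $N=|U|$ and compute $\mathcal S(J[U])$
by Lemma~\ref{lem:cuts}. Try every $U_1\in\mathcal S(J[U])$, with
$U_2=U\setminus U_1$, and every set $Y$ of at most $c_1KN^{-1/d}$ edges
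between $U_1$ and $U_2$. For $i=1,2$, let $X_i$ consist of $Y$ and the edges
of $X$ with an end in $U_i$, and compute $\mathcal R_i=\solve(U_i,X_i)$.
Collect all acyclic sets $F_1\cup Y\cup F_2$ with $F_1\in\mathcal R_1$ and
$F_2\in\mathcal R_2$. These are partial solutions for $(U,X)$.
\item[(c)] Apply Proposition~\ref{prop:rank} to the matchings and weights of
all the collected partial solutions, and return those that are kept.
\end{enumerate}

\paragraph{Algorithm Specification.}
On an instance $(G,k)$, the algorithm \alg\ performs the following steps.
\begin{enumerate}
\item\label{s1} Compute the partition of Lemma~\ref{lem:partition}. If some
part has at least $k$ vertices, return \yes.
\item\label{s2} Run the marking scheme and construct the weighted graph $H$.
\item\label{s3} For \LC\ only, compute a depth-first search forest of $H$. If
some fundamental cycle has at least $k$ vertices, return \yes.
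\item\label{s4} For each $s\in V(H)$, let $H_s$ be the subgraph induced by the
vertices at distance at most $K$ from $s$ in $H$. For \LP, try every
$t\in V(H_s)\setminus\{s\}$, with $J=H_s$. For \LC, try every neighbour $t$ of
$s$, with $J$ obtained from $H_s$ by deleting the edge $st$. If
$\solve(V(J),\{e_s,e_t\})$ contains a path of weight at least $k$, return
\yes.
\item Return \no.
\end{enumerate}

\paragraph{Analysis.} We begin with the running time.

\begin{lemma}\label{lem:time}
\alg\ runs in time $\OO(n+m)+2^{\OO(k^{1-1/d})}n$.
\end{lemma}

\begin{proof}
Steps~\ref{s1}--\ref{s3} take linear time. Since $H$ is thin, each $H_s$ has
at most $c_0K^d$ vertices and can be built in time $K^{\OO(1)}$. Put
$\tau=K^{1-1/d}$. It remains to show that each call of \solve\ in
Step~\ref{s4}, including its recursive calls, takes time $2^{\OO(\tau)}$.

Consider a call with $|U|=\lambda K$, and fix $U_1$. Put
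$y=c_1\tau\lambda^{-1/d}$. The set $Y$ has at most $y$ edges, and it is chosen
from a cut with at most $\lambda y$ edges. If $\lambda\le1$, there are at most
$2^{\lambda y}$ choices of $Y$. If $\lambda>1$, there are at most
\[
\sum_{i\le y}\binom{\lfloor\lambda y\rfloor}{i}
\le\lambda^{y}\Bigl(1+\frac1\lambda\Bigr)^{\lambda y}\le(e\lambda)^y
\]
choices. In both cases, $|Y|\le b(\lambda)$ and there are at most
$2^{b(\lambda)}$ choices, where
\[
b(\lambda)=
\begin{cases}
c_1\tau\,\lambda^{1-1/d}&\text{if }\lambda\le1,\\
c_1\tau\,\lambda^{-1/d}\log_2(e\lambda)&\text{if }\lambda>1.
\end{cases}
\]
Along a branch of the recursion, $\lambda$ is multiplied by at most $1-\gamma$
in each step. So the branch has length $\OO(\log K)$, and each interval
$[2^i,2^{i+1})$ contains $\OO(1)$ of its values of $\lambda$. The sum of
$b(\lambda)$ along the branch is therefore
\[
\OO(\tau)\cdot\Bigl(\sum_{i\ge0}2^{-i(1-1/d)}+\sum_{i\ge0}(i+1)2^{-i/d}\Bigr)
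=\OO(\tau).
\]

This has two consequences. First, $|X|=\OO(\tau)$ in every call, so every
returned family has size $2^{\OO(\tau)}$. Second, a call makes at most
$K^{\OO(1)}2^{b(\lambda)}$ recursive calls, and the product of these numbers
along any branch is $2^{\OO(\tau+\log^2K)}=2^{\OO(\tau)}$. The number of
leaves of a rooted tree is at most the largest product of the numbers of
children along a branch. So there are $2^{\OO(\tau)}$ calls in all, and each
takes time $2^{\OO(\tau)}$ outside its recursive calls.
\end{proof}

We turn to correctness, starting with the search.

\begin{lemma}\label{lem:solve}
Let $P$ be an $s$--$t$ path in $J$ with at most $K$ edges. Then
$\solve(V(J),\{e_s,e_t\})$ contains an $s$--$t$ path that is at least as heavy
as $P$.
\end{lemma}

\begin{proof}
Say that a family $\mathcal R$ \emph{represents} a partial solution $F$ for
$(U,X)$ if the following holds. When $X=\emptyset$, we require
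$\emptyset\in\mathcal R$. When $X\ne\emptyset$, we require that for every
perfect matching $\nu$ that fits $\mu(F)$, there is $F'\in\mathcal R$ that is
at least as heavy as $F$ and such that $\mu(F')$ fits $\nu$.

For $U\subseteq V(J)$, let $F_U$ be the set of edges of $P$ inside $U$. Let
$X_U$ be the set of edges of $E(P)\cup\{e_s,e_t\}$ with exactly one end in
$U$. Then $F_U$ is a partial solution for $(U,X_U)$. We prove by induction on
$|U|$ that $\solve(U,X_U)$ represents $F_U$. The case $U=V(J)$ is the lemma,
since the unique perfect matching on $\{e_s,e_t\}$ fits itself.

The cases in~(a) are immediate, so let $X=X_U\ne\emptyset$ and $|U|\ge2$.
Apply Lemma~\ref{lem:cuts} with $R=F_U$, which has at most $K$ edges. It shows
that one iteration of~(b) tries a pair $(U_1,Y)$ in which $Y$ is exactly the
set of edges of $P$ between $U_1$ and $U_2$. In this iteration $X_i=X_{U_i}$,
so $\mathcal R_i$ represents $F_{U_i}$ by induction.

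Let $\nu$ fit $\mu(F_U)$. For partial solutions $F_1$ and $F_2$ for
$(U_1,X_1)$ and $(U_2,X_2)$, let $\Gamma(F_1,F_2)$ be the multigraph on the
vertex set $X\cup Y$ whose edges are those of $\mu(F_1)$, $\mu(F_2)$ and
$\nu$. It is $2$-regular. The cycles of $\mu(F_1)\cup\mu(F_2)$ correspond to
the cycles of $F=F_1\cup Y\cup F_2$, and its paths correspond to the paths of
$F$. Hence $\Gamma(F_1,F_2)$ is connected if and only if $F$ is acyclic and
$\mu(F)$ fits $\nu$. In particular, $\Gamma(F_{U_1},F_{U_2})$ is a single
cycle.

We claim that some $F_1\in\mathcal R_1$, at least as heavy as $F_{U_1}$, keeps
$\Gamma(F_1,F_{U_2})$ connected. This is trivial if $X_1=\emptyset$.
Otherwise, delete $\mu(F_{U_1})$ from the cycle $\Gamma(F_{U_1},F_{U_2})$. The
remaining paths pair up the elements of $X_1$, giving a perfect matching
$\nu_1$. The multigraph $\Gamma(F_1,F_{U_2})$ is connected exactly when
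$\mu(F_1)$ fits $\nu_1$. So the claim holds because $\mathcal R_1$ represents
$F_{U_1}$.

The same argument, applied to $\Gamma(F_1,F_{U_2})$ and $U_2$, gives
$F_2\in\mathcal R_2$ that is at least as heavy as $F_{U_2}$ and keeps
$\Gamma(F_1,F_2)$ connected. So $F_1\cup Y\cup F_2$ is collected in~(b), its
matching fits $\nu$, and it is at least as heavy as $F_U$. By
Proposition~\ref{prop:rank}, some partial solution with the last two
properties survives~(c).
\end{proof}

\begin{lemma}\label{lem:correct}
\alg\ returns \yes\ if and only if $G$ has a solution.
\end{lemma}

\begin{proof}
If \alg\ returns \yes, then either some part has at least $k$ vertices or $H$
has a path (resp.~cycle) of weight at least $k$. For \LC, note that an
$s$--$t$ path that avoids the edge $st$ forms a cycle with it. By
Lemma~\ref{lem:reduce}, $G$ has a solution.

Conversely, suppose that $G$ has a solution and that \alg\ reaches
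Step~\ref{s4}. All weights in $H$ lie between $1$ and $k-1$, and by
Lemma~\ref{lem:reduce}, $H$ has a path (resp.~cycle) of weight at least $k$.
A path of this weight has a subpath of weight at least $k$ on between $2$ and
$k$ vertices; let $s$ and $t$ be its ends. A cycle of this weight either has
at most $k$ vertices or, by Lemma~\ref{lem:GN}, can be replaced by a cycle on
between $k$ and $4k$ vertices; let $st$ be an edge of this short cycle. In
both cases, the graph $J$ for the pair $s,t$ contains an $s$--$t$ path of
weight at least $k$ with at most $K$ edges. By Lemma~\ref{lem:solve}, \alg\
returns \yes.
\end{proof}

Lemmas~\ref{lem:time} and~\ref{lem:correct} together prove
Theorem~\ref{thm:main}.

\section{Disks of Arbitrary Radii}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. The reason for the hardness
is that large disks can carry forced connections past each other at no cost.
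We first encode the formula by a graph $B$ together with a set of forced
connections, called \emph{wires}. This encoding adapts the textbook reduction
to directed Hamiltonicity. We then realize $B$ and the wires by disks. We may
assume that the formula has a clause, that no clause is empty, and that every
variable occurs.

\paragraph{The graph and the wires.}
For a variable with $a$ occurrences, put $q=4a+2$ and add to $B$ a cycle
$z_0z_1\cdots z_{q-1}$. This cycle has exactly two perfect matchings. The
\emph{true} one contains $z_0z_1$, and the other is the \emph{false} one. To
the $j$-th occurrence of the variable, assign the edge $z_{4j-2}z_{4j-1}$ if
the occurrence is positive, and the edge $z_{4j-1}z_{4j}$ if it is negative.
These edges are pairwise disjoint, and each lies in the matching that makes
its literal true. For each assigned edge $uv$, add two new vertices $u',v'$
and the edges $uu',u'v',v'v$. This completes $B$, which has at most $8s$
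vertices.

The wires are the following pairs, which partition $V(B)$.
\begin{itemize}
\item In each variable cycle, $z_i$ is wired to $z_{q-i}$ for $0<i<q/2$.
\item The variables are ordered cyclically, and the vertex $z_{q/2}$ of each
variable is wired to the vertex $z_0$ of the next.
\item The occurrences in each clause are ordered cyclically, and the vertex
$v'$ of each occurrence is wired to the vertex $u'$ of the next.
\end{itemize}

\begin{lemma}\label{lem:sat}
The formula is satisfiable if and only if $B$ has a perfect matching that
forms a single cycle with the wires.
\end{lemma}

\begin{proof}
For a truth assignment, take the corresponding matching of each variable cycle
and all the edges $u'v'$. For $0\le i<q/2$, the matching of a variable cycle
contains exactly one of $z_iz_{i+1}$ and $z_{q-i}z_{q-i-1}$, where $z_q=z_0$.
With the wires of the first kind, it therefore forms a path from $z_0$ to
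$z_{q/2}$ through the whole variable cycle. So the chosen edges and the wires
form one main cycle, together with one further cycle for each clause.

At an occurrence of a true literal we may \emph{switch}, replacing $uv$ and
$u'v'$ by $uu'$ and $vv'$. If the assignment is satisfying, switch at exactly
one such occurrence in each clause. Each switch merges the cycle of that
clause into the main cycle, and a single cycle remains.

Conversely, at every occurrence, a perfect matching of $B$ contains either
$u'v'$ or both $uu'$ and $vv'$. So it arises from some truth assignment by
switches at occurrences of true literals. A clause without a switch keeps its
own cycle. If there is only one cycle, every clause has a true literal.
\end{proof}

\paragraph{The disks.}
A disk of radius $r$ \emph{hangs} at $x\in\R$ if its centre is $(x,-r)$, and
it \emph{stands} at $x$ if its centre is $(x,r)$. Two hanging disks, or two
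standing disks, with parameters $(x,r)$ and $(x',r')$ meet if and only if
\begin{equation}\label{eq:horo}
(x-x')^2\le4rr'.
\end{equation}
A hanging disk and a standing disk meet if and only if $x=x'$.

We represent $B$ by hanging disks. For a variable cycle, hang $z_i$ at $2i$
with radius $1$, for $1\le i\le q-2$. Hang $z_0$ at $2-2q$ and $z_{q-1}$ at
$4q-4$, both with radius $q^2$. For an assigned edge with $u=z_i$ and
$v=z_{i+1}$, hang $u'$ at $2i+\frac34$ and $v'$ at $2i+\frac54$, both with
radius $\frac14$. By~\eqref{eq:horo}, these disks represent exactly this
component of $B$. Translate the components horizontally so that they are
disjoint and at least $1$ apart. Each $v\in V(B)$ now hangs at a point $x_v$.
These points are at least $\frac12$ apart and lie in $[-M,M]$ for an integer
$M$ with $3\le M\le s^{\OO(1)}$.

Number the wires $1,\dots,h$, and put $R_i=(h+1-i)M$. For each end $v$ of wire
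$i$, add two disks standing at $x_v$: a disk $D_v$ of radius $R_i$ and a disk
$t_v$ of radius $1/(32R_1)$. For each wire $i$, also add a disk $m_i$ of
radius $1$ centred at $(0,2R_i-M)$. Let $G$ be the intersection graph of all
these $\OO(s)$ disks. It has the following two properties.
\begin{enumerate}
\item[(i)] The only neighbours of $t_v$ are $v$ and $D_v$. Indeed,
$4R_1/(32R_1)<\frac14$, so by~\eqref{eq:horo}, $t_v$ meets no disk that stands
at another point. It also lies below every $m_i$.
\item[(ii)] The disk $m_i$ meets $D_v$ for both ends $v$ of wire $i$, because
$x_v^2+(R_i-M)^2\le R_i^2$. All its other neighbours are disks $D_u$ of wires
with smaller indices. Indeed, the disks $m_j$ are pairwise disjoint, and $m_i$
lies at height at least $2R_i-M-1>2(R_i-M)$, which is above all hanging disks
and all disks $D_u$ of later wires.
\end{enumerate}

\begin{lemma}\label{lem:wires}
$G$ has a Hamiltonian cycle if and only if $B$ has a perfect matching that
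forms a single cycle with the wires.
\end{lemma}

\begin{proof}
Given such a matching, replace each wire $i$, with ends $u$ and $v$, by the
path $u,t_u,D_u,m_i,D_v,t_v,v$. This gives a Hamiltonian cycle of $G$.

Conversely, we show by induction on $i$ that every Hamiltonian cycle contains
this path. By~(i), it contains $u,t_u,D_u$ and $D_v,t_v,v$. By induction, the
disks $D_w$ of earlier wires already have both of their neighbours on the
cycle. So by~(ii), the neighbours of $m_i$ on the cycle are $D_u$ and $D_v$.
All remaining edges of the cycle join vertices of $B$, and they form the
required perfect matching.
\end{proof}

For paths, choose one wire, with ends $u$ and $v$, and omit $D_u$, $D_v$ and
its disk $m_i$. Now $t_u$ and $t_v$ have degree one, so every Hamiltonian path
ends in them and passes through every other vertex. The proof of
Lemma~\ref{lem:wires} then applies to all other wires, and the chosen wire
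closes the path into a cycle.

By Lemmas~\ref{lem:sat} and~\ref{lem:wires}, this is the reduction claimed in
Theorem~\ref{thm:hard}. With $k=n=\OO(s)$, an algorithm with running time
$2^{\OO(k^{1-\varepsilon})}n^{\OO(1)}$, where $0<\varepsilon<1$, would decide
formulas of length $L$ in time $2^{\OO(L^{1-\varepsilon})}$, contradicting SH.
This completes the proof of Theorem~\ref{thm:hard}.

\end{document}
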